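\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definitionx}{Definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}

\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\repf}{\mathrm{rep}_0}
\newcommand{\None}{\mathcal{N}^1}
\newcommand{\Ntwo}{\mathcal{N}^2}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\SW}{\mathrm{SW}}
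\newcommand{\SE}{\mathrm{SE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\width}{\mathrm{width}}
\newcommand{\Bars}{\mathrm{Bars}}
\newcommand{\Pers}{\mathrm{Pers}}
\newcommand{\B}{\mathsf{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}

\title[Spread filtrations and optimal simplification]{Spread filtrations and optimal simplification in two-parameter persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Eckart--Young theorem for two-parameter persistence.
Let $M$ be a finitely presented representation of $\R^2$ with bounded support, over any field.
We show that $M$ is an iterated extension of exactly $\Ntwo(M)$ spread representations, where $\Ntwo$ is the two-parameter count of Br\"ustle, Oudot, Scoccola, and Thomas.
We then give an exact formula for the interleaving distance from $M$ to the iterated extensions of fewer than $k$ spread representations, and show that this is also the distance to the representations of count less than $k$.
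The distance can be computed in polynomial time, although the interleaving distance between two given representations is NP-hard to compute.
Geometrically, it is half the size of the largest $k$ monotonically aligned squares that fit in distinct bars of a positive barcode, which we construct functorially and which has $\Ntwo(M)$ bars.
This barcode also gives the conjectured lower bound for the rank invariant in terms of the boundary.
Finally, we show that the counts of the smoothings of $M$ are the dimensions of a stable one-parameter representation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Fix a field $\kk$.
A \emph{representation} of a poset, or persistence module, is a functor from the poset to $\kk$-vector spaces.
A \emph{spread} is a convex and connected subset $I$ of the poset, and the \emph{spread representation} $\kk_I$ is $\kk$ on $I$ and zero elsewhere, with identity maps inside $I$.

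A finitely presented representation of $\R$ is a direct sum of spread representations, whose supports are its bars.
Much of the usefulness of the bars comes from the fact that they solve a simplification problem: the interleaving distance to the representations with fewer than $k$ bars is half the length of the $k$th longest bar.
In this sense, the lengths of bars play the role that singular values play in the Eckart--Young theorem on low rank approximation \cite{EY}.
This paper solves the corresponding problem for two parameters.

\subsubsection*{Simplification in several parameters}
Scolamiero et al.~\cite{SCLRO} and G\"afvert and Chach\'olski~\cite{GC} proposed to count the robust features of a multiparameter representation by minimizing a discrete invariant over a ball around it.
The result is automatically stable, but is hard to evaluate.
For the number of generators, this minimization is NP-hard with two parameters \cite{GC}.
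So is computing the interleaving distance $d_I$ between two given representations \cite{BBK}.
Exact approximation results are known for special inputs: Dey and Xin \cite{DX} find optimal approximations, in the bottleneck distance, of direct sums of spread representations by direct sums of rectangle representations.

\subsubsection*{Counts and end-curves}
Br\"ustle, Oudot, Scoccola, and Thomas \cite{BOST} introduced the \emph{two-parameter count} of a finite dimensional, bigraded $\kk[\x,\y]$-module,
\begin{equation}\label{eq:count}
\Ntwo(M)=\dim M-\dim \x M-\dim \y M+\dim \x\y M .
\end{equation}
They proved that it is the total multiplicity of the signed barcode, of the generalized persistence diagram, and of several other signed invariants, and that it is the number of birth-curves and of death-curves of $M$.
These curves join at the \emph{corners} of $M$ to form closed curves, the \emph{boundary} of $M$.
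They single out as an important open problem the behavior of these invariants under perturbation, together with the definition of the persistence of the features being counted \cite[Section~1.4.3]{BOST}.
They also conjecture that the boundary gives a geometric lower bound for the rank invariant \cite[Section~1.4.4]{BOST}.
See \cite{BBS} for a recent survey.

\subsection{Problem statement and short summary of contributions}
The count is not monotonic under inclusions, and no additive count equal to one on spreads can be \cite[Section~7.4]{BOST}.
The usual route to stability is therefore closed, and we ask directly:

\smallskip
\emph{How far is a two-parameter representation from having count less than $k$? What structure does a representation of small count have?}
\smallskip

\noindent Theorems \ref{thm:filtration} and \ref{thm:EY} answer both questions, and Theorem \ref{thm:corners} determines, more generally, how the corners can change under perturbation.
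The answer to the first question is a sequence of numbers that behave like lengths of bars, which leads us to ask:

\smallskip
\emph{Does the two-parameter count count bars, and is there a stable way to measure persistence?}
\smallskip

\noindent Theorems \ref{thm:barcode} and \ref{thm:pers} give such bars and such a measure.
The conjecture on the rank invariant follows (Corollary \ref{cor:rank}).

\subsection{Main results}
Let $\repf(\R^n)$ be the category of finitely presented representations of $\R^n$ with bounded support.
An object of $\repf(\R^2)$ is constant on the cells of a finite grid, and numbering the cells turns it into a finite dimensional, bigraded $\kk[\x,\y]$-module.
Every such module arises in this way, and \eqref{eq:count} does not depend on the grid (Section \ref{sec:corners}).

A \emph{spread filtration of length $r$} of a representation $M$ is a sequence of subrepresentations $0=M^0\subset\dots\subset M^r=M$ such that each $M^i/M^{i-1}$ is isomorphic to a spread representation.

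\begin{theoremx}\label{thm:filtration}
Every $M\in\repf(\R^2)$ has a spread filtration of length $\Ntwo(M)$.
\end{theoremx}

We write $\None$ for the number of bars of a representation of a finite chain, $\one=(1,\dots,1)$, and $M[\eps]_p=M_{p+\eps\one}$.
The \emph{smoothing} of $M$ by $\eps\geq 0$ is $S_\eps M=\im(M[-\eps]\to M[\eps])$.

\begin{definitionx}\label{def:width}
For a representation $M$ of $\R^2$ and $k\geq 1$, let
\[
\width(M)=\sup_{\Gamma}\,\None(M|_\Gamma),\qquad
\lambda_k(M)=\inf\{\eps\geq 0:\width(S_\eps M)<k\},
\]
where $\Gamma$ ranges over the finite chains of $\R^2$.
\end{definitionx}

Our main result says that the obstructions to simplification that are visible along chains are the only ones.

\begin{theoremx}\label{thm:EY}
Let $M\in\repf(\R^2)$ and $k\geq 1$. With $N$ ranging over $\repf(\R^2)$, we have
\begin{align*}
\lambda_k(M)&=\inf\big\{d_I(M,N):\Ntwo(N)<k\big\}\\
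&=\inf\big\{d_I(M,N): N\text{ has a spread filtration of length less than }k\big\}.
\end{align*}
In particular, $|\lambda_k(M)-\lambda_k(M')|\leq d_I(M,M')$ for all $M'\in\repf(\R^2)$.
\end{theoremx}

Given a presentation of $M$, both $\lambda_k(M)$ and an approximation $N$ as close to optimal as desired can be computed in polynomial time (Proposition \ref{prop:algorithm}).
The case $k=2$ gives the exact distance from an arbitrary $M\in\repf(\R^2)$ to the class of spread representations.

The count is the size of the multiset $\TL(M)$ of top-left corners of $M$, and also of the multiset $\BR(M)$ of bottom-right corners; we recall these in Section \ref{sec:corners}.
The next result controls the position of the corners as well as their number.
For $p,q\in\R^2$, write $p\preceq q$ if $p_1\leq q_1$ and $p_2\geq q_2$.
We denote union of multisets by $+$.

\begin{theoremx}\label{thm:corners}
Let $M\in\repf(\R^2)$, and let $P,Q\subset\R^2$ be disjoint finite sets of the same size such that no two points of $P\cup Q$ lie on a horizontal or vertical line.
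The interleaving distance from $M$ to the class of $N\in\repf(\R^2)$ with $\TL(N)=P$ and $\BR(N)=Q$ is the infimum of the $\eps\geq0$ for which there is a bijection
\[
\sigma\colon P+\BR(S_\eps M)\longrightarrow \TL(S_\eps M)+Q\qquad\text{with } a\preceq\sigma(a)\text{ for all }a .
\]
\end{theoremx}

Our second group of results interprets the $\lambda_k$ as sizes of bars.
A \emph{diagonal line} is a line parallel to $\one$.
We call $M$ \emph{separated} if its restriction to each diagonal line has no repeated bar.

\begin{theoremx}\label{thm:barcode}
There is an additive functor $\B\colon\repf(\R^2)\to\repf(\R^2)$, with $\B(M)\cong\bigoplus_{I\in\Bars(M)}\kk_I$ for a multiset of spreads $\Bars(M)$, that has the following properties.
\begin{enumerate}
\item $\B(M)$ and $M$ have the same barcode on every diagonal line, and the same corners. The multiset $\Bars(M)$ has exactly $\Ntwo(M)$ elements.
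\item $\B(M)\cong M$ if and only if $M$ is a direct sum of spread representations.
\item Separated representations are dense for $d_I$. If $M$ is separated, then $\Bars(M)$ is determined by (1), and $\B$ is $d_I$-continuous at $M$.
\end{enumerate}
\end{theoremx}

No construction satisfying (1) is continuous everywhere (Section \ref{sec:discontinuity}).

\begin{corollaryx}\label{cor:squares}
For $M\in\repf(\R^2)$, the number $\lambda_k(M)$ is the supremum of the $\eps\geq0$ for which there are $k$ members $I_1,\dots,I_k$ of the multiset $\Bars(M)$ and points $p^1\leq\dots\leq p^k$ such that $I_i$ contains the square $[p^i-\eps\one,\,p^i+\eps\one]$ for every $i$.
It is zero if there is no such $\eps$.
\end{corollaryx}

The boundary $\partial M$ of a finite dimensional bigraded module $M$ is a diagram formed by the kernels and cokernels of $\x$, $\y$, and $\x\y$.
It is encoded by closed curves, each carrying a square matrix, and the boundary of $\kk_I$ is the outline of $I$ \cite[Section~6]{BOST}.
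The dimension vector of $\partial M$ records how often the curves pass through each place, each curve being weighted by the size of its matrix.

\begin{definitionx}
A \emph{filling} of $\partial M$ is a finite multiset $\mathcal I$ of finite spreads of $\Z^2$ such that $\bigoplus_{I\in\mathcal I}\partial\kk_I$ and $\partial M$ have the same dimension vector.
\end{definitionx}

Thus a filling is a way of cutting the closed curves of $\partial M$ and rejoining the pieces into outlines of spreads.

\begin{corollaryx}\label{cor:rank}
Let $M$ be a finite dimensional, bigraded $\kk[\x,\y]$-module.
For every $p\leq q\in\Z^2$, some filling of $\partial M$ has exactly $\rk(M_p\to M_q)$ members containing both $p$ and $q$. Hence
\[
\rk(M_p\to M_q)\;\geq\;\min_{\mathcal I\text{ filling of }\partial M}\big|\{I\in\mathcal I: p,q\in I\}\big| .
\]
This is the best lower bound that depends only on the dimension vector of $\partial M$.
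\end{corollaryx}

In particular, a boundary with only one filling determines the rank invariant.

Our last result measures persistence in a way that sees all $\Ntwo(M)$ features, and it makes sense for any number of parameters.
For $M\in\repf(\R^n)$ and $s\in\R^{n-1}$, let $h^M_k(s)$ be half the length of the $k$th longest bar of $t\mapsto M_{(s,0)+t\one}$, or zero if there are fewer than $k$ bars.
Define a graded representation of $\R^{\mathrm{op}}$ by
\[
\Pers(M)_\delta=\bigoplus_{k\geq1}H_*\big(\{s: h^M_k(s)>\delta\};\kk\big)\ \text{ for }\delta\geq0,\qquad \Pers(M)_\delta=0\ \text{ for }\delta<0 .
\]

\begin{theoremx}\label{thm:pers}
Let $M,N\in\repf(\R^n)$.
In each degree, the bottleneck distance between $\Pers(M)$ and $\Pers(N)$ is at most $d_I(M,N)$.
For $\delta\geq0$, the Euler characteristic of $\Pers(M)_\delta$ is the total signed multiplicity of the signed barcode of $S_\delta M$.
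If $n=2$, then $\Pers(M)$ is concentrated in degree zero and
\[
\dim\Pers(M)_\delta=\Ntwo(S_\delta M)\qquad\text{for all }\delta\geq0 .
\]
\end{theoremx}

For $n=1$, the bars of $\Pers(M)$ are the intervals $[0,h)$, with $h$ ranging over the half-lengths of the bars of $M$.

\subsection{Discussion}

\subsubsection{Related work}
The lower bounds in Theorems \ref{thm:EY} and \ref{thm:corners} use the standard fact that a smoothing is a subquotient of every nearby representation; see \cite{Bje}, where smoothings are called erosions.
The upper bounds come from joining corners by thin bridges.
Bauer and Scoccola \cite{BS} use thin connections to make a representation indecomposable; what we need is a bridge whose exact effect on the corners is known.
The bridges are chosen as in Fulkerson's proof of Dilworth's theorem \cite{Ful}.
The resulting min-max formula is of the same kind as the relation between minimal rank completions of a partial matrix and its triangular subpatterns, studied in \cite{CJRW}.

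Assembling spreads from bars on diagonal lines is not new.
It builds on vineyards \cite{CEM}, and is the basis of the module approximation of Loiseaux, Carri\`ere, and Blumberg \cite{LCB}.
Their output depends on a precision parameter and on a choice of matchings, preserves diagonal barcodes up to that precision, and recovers generic direct sums of spread representations.
Theorem \ref{thm:barcode} adds functoriality, exactness without genericity assumptions, and the identification of the number of bars.
Its proof uses functorial filtrations in the manner of Gelfand and Ponomarev \cite{GP}; additive matchings for a single morphism of one-parameter representations appear in \cite{GST}.
For generic fronts of Legendrian links, analogues of our bars and of spread filtrations are the rulings of \cite{CP} and the ruling filtrations of \cite{STZ}.
The functions $h_k^M$ are order statistics of diagonal barcodes, as are multiparameter landscapes \cite{Vip}.

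\subsubsection{Scope}
The approximations in Theorem \ref{thm:EY} are iterated extensions of spread representations; we do not determine the distance to direct sums of fewer than $k$ of them.
The formula fails for three parameters (Section \ref{sec:three}).
On non-separated representations, $\B$ depends on an ordering convention, fixed once and for all.
The invariant $\Pers$ is not claimed to be additive, and we give no efficient algorithm for the minimum in Corollary \ref{cor:rank}.
We do not address the stability of individual boundary components.

\subsection{Structure of the paper}
Section \ref{sec:background} contains background.
We prove Theorem \ref{thm:filtration} in Section \ref{sec:filtration}, Theorems \ref{thm:EY} and \ref{thm:corners} in Section \ref{sec:simplification}, Theorem \ref{thm:barcode} and its corollaries in Section \ref{sec:barcode}, and Theorem \ref{thm:pers} in Section \ref{sec:pers}.
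Examples are in Section \ref{sec:examples}, and algorithms in Section \ref{sec:algorithm}.

\section{Background and notation}\label{sec:background}

\subsection{Representations of chains}\label{sec:chains}
The number of bars of a finite dimensional representation of a finite chain is the dimension of its top, and also the dimension of its socle.
Hence $\None$ does not increase under passing to a subquotient, and it is subadditive on short exact sequences.
It also does not increase under restriction to a subchain.
Consequently, width is monotonic under subquotients and subadditive on short exact sequences.
A spread representation has width one.

We use the algebraic stability theorem \cite{BL}: if two pointwise finite dimensional representations of $\R$ are $\eps$-interleaved, there is a partial matching between their bars such that corresponding endpoints of matched bars differ by at most $\eps$, and unmatched bars have length at most $2\eps$.

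\subsection{Interleavings}
An \emph{$\eps$-interleaving} between representations $M$ and $N$ of $\R^n$ is a pair of morphisms $M\to N[\eps]$ and $N\to M[\eps]$ whose two composites are the structure morphisms $M\to M[2\eps]$ and $N\to N[2\eps]$.
The infimum of such $\eps$ is $d_I(M,N)$.
Finitely presented representations at distance zero are isomorphic \cite{Les}.

\begin{lemma}\label{lem:smoothing}
Let $\eps\geq0$.
\begin{enumerate}
\item $M$ and $S_\eps M$ are $\eps$-interleaved.
\item If $M$ and $N$ are $\eps$-interleaved, then $S_\eps M$ is a subquotient of $N$.
\item If $K\subseteq N$ and $K\to K[\eps]$ is zero, then $N$ and $N/K$ are $\eps$-interleaved.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use $M\twoheadrightarrow (S_\eps M)[\eps]$ and $S_\eps M\hookrightarrow M[\eps]$.
For (2), the image of a morphism that factors through $N$ is a subquotient of $N$.
For (3), use $N\to N/K\to(N/K)[\eps]$ and the morphism $N/K\to N[\eps]$ induced by $N\to N[\eps]$.
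\end{proof}

The argument for (2) also shows that $\width(S_\eps M)$ is non-increasing in $\eps$.

\subsection{Grids and corners}\label{sec:corners}
A \emph{grid} is a product $X\times Y$ of non-empty finite subsets of $\R$; its elements are \emph{vertices}.
It cuts the plane into \emph{cells} $[x,x')\times[y,y')$, some of them unbounded, and the cells form a product of two finite chains.
A representation is \emph{defined on} the grid if it is pulled back from a finite dimensional representation of the poset of cells that vanishes on unbounded cells.
Up to isomorphism, the objects of $\repf(\R^2)$ are the representations defined on some grid, and we may always refine the grid.
We number the cells by $\Z^2$, so that $\x$ has degree $e_1=(1,0)$ and $\y$ has degree $e_2=(0,1)$.

For linear maps $U\xrightarrow{f}V\xrightarrow{g}W$, the multiplicity of the summand $0\to\kk\to0$ is
\[
m(U\to V\to W)=\dim V-\rk f-\rk g+\rk gf=\dim\frac{\ker g}{\ker g\cap\im f}.
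\]
If $\SW,\SE,\NW,\NE$ are the four cells around a vertex $p$, the multiplicities of $p$ as a \emph{top-left} and as a \emph{bottom-right corner} \cite{BOST} are
\begin{equation}\label{eq:corners}
\TL(M)(p)=m(M_\SW\to M_\SE\to M_\NE),\qquad \BR(M)(p)=m(M_\SW\to M_\NW\to M_\NE).
\end{equation}
At a vertex created by refinement, one of the two maps in each sequence is an isomorphism, so these multisets do not depend on the grid.
Summing \eqref{eq:corners} over the vertices gives
\[
|\TL(M)|=|\BR(M)|=\Ntwo(M).
\]
A spread representation has count one \cite{BOST}.

\subsection{Monotonic matchings}
A set $U\subseteq\R^2$ is \emph{northwest} if $p\preceq q\in U$ implies $p\in U$.
For a finite multiset $A$, let $A(U)$ be the number of its elements in $U$.

\begin{lemma}\label{lem:hall}
Let $A,A'$ be finite multisets of points of $\R^2$, and consider matchings made of pairs $(a,a')\in A\times A'$ with $a\preceq a'$.
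A maximum matching leaves exactly $\max_U\,(A'(U)-A(U))$ elements of $A'$ unmatched, where $U$ ranges over the northwest sets.
\end{lemma}
\begin{proof}
By the deficiency form of Hall's theorem \cite[Section~1.3]{LP}, the number of unmatched elements is the maximum over $T\subseteq A'$ of $|T|$ minus the number of neighbors of $T$.
The neighbors of $T$ are the elements of $A$ in the northwest set generated by $T$, which gives one inequality.
For the other, take $T=A'\cap U$.
\end{proof}

\section{Spread filtrations}\label{sec:filtration}

\begin{lemma}\label{lem:string}
Every non-zero, finite dimensional, bigraded $\kk[\x,\y]$-module $M$ has a submodule $A$, isomorphic to a spread representation, with $\Ntwo(M/A)=\Ntwo(M)-1$.
\end{lemma}
\begin{proof}
Consider sequences $v_1,\dots,v_r$ of homogeneous elements of $M\setminus\x\y M$ such that, for each $i<r$, either $v_{i+1}=\x v_i$ (the $i$th step is \emph{horizontal}) or $v_i=\y v_{i+1}$ (it is \emph{vertical}).
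Such sequences exist because $M\neq\x\y M$.
The degree $p^i$ of $v_i$ moves right or down at each step, so the degrees are distinct and $r\leq\dim M$.
Choose a sequence with $r$ maximal, and let $A$ be the submodule it generates.

For $p\in\Z^2$, the indices $i$ with $p^i\leq p$ are consecutive, so the corresponding $v_i$ all have the same image in $M_p$.
Thus $A$ is a quotient of $\kk_U$, where $U$ is the upset generated by the $p^i$.
It follows that $A\cong\kk_{U\setminus U'}$ for an upset $U'$.
The set $U\setminus U'$ is convex.
It is connected, since it contains the path $p^1,\dots,p^r$ and each of its points lies above some $p^i$.

We make two observations about each $v_i$.
\begin{enumerate}
\item[(a)] Unless $v_i$ is followed by a horizontal step, $\x v_i\in\x\y M$.
If it is followed by a vertical step, then $\x v_i=\x\y v_{i+1}$. If $i=r$, the claim holds by maximality.
\item[(b)] Unless $v_i$ is followed by a vertical step, $v_i\notin\y M$.
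If it is followed by a horizontal step, then $v_i\in\y M$ would give $v_{i+1}\in\x\y M$.
If $i=r$ and $v_r=\y u$ with $u$ homogeneous, then $u\notin\x\y M$, and $u$ extends the sequence.
\end{enumerate}
The same observations hold after reversing the sequence and exchanging $\x$ and $\y$.
By (a) and its mirror image, $A+\x\y M$ is spanned by $\x\y M$ and the $v_i$.
So the image of $A$ in $M/\x\y M$ has dimension $r$.
By (b), its image in $M/\y M$ has dimension $r$ minus the number of vertical steps.
Likewise, its image in $M/\x M$ has dimension $r$ minus the number of horizontal steps.
Since there are $r-1$ steps, and
\[
\Ntwo(M)=\dim M/\x M+\dim M/\y M-\dim M/\x\y M,
\]
we get $\Ntwo(M)-\Ntwo(M/A)=2r-(r-1)-r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filtration}]
Choose a grid, and use induction on the dimension of the resulting bigraded module, the case $M=0$ being clear.
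With $A$ as in Lemma \ref{lem:string}, the quotient $M/A$ has a spread filtration of length $\Ntwo(M)-1$.
Its preimage in $M$, preceded by $0\subset A$, is the required filtration.
\end{proof}

\section{Optimal simplification}\label{sec:simplification}

\subsection{Chains and corners}
We first show that the corners determine the number of bars along every maximal chain of cells.
For $M\in\repf(\R^2)$ and $U$ northwest, let
\[
\mu_M(U)=\TL(M)(U)-\BR(M)(U).
\]

\begin{lemma}\label{lem:slice}
Let $M,N\in\repf(\R^2)$, and let $U$ range over the northwest sets.
\begin{enumerate}
\item $\width(M)=\max_U\mu_M(U)$.
\item If $M$ is a subquotient of $N$, then $\mu_M(U)\leq\mu_N(U)$ for all $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a common grid.
A maximal chain $C$ of cells is a staircase from the bottom-left cell to the top-right cell.
Let $U_C$ be the set of vertices on its northwest side.
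The sets $U_C$ are exactly the intersections of northwest sets with the grid.
We claim that
\begin{equation}\label{eq:slice}
\None(M|_C)=\TL(M)(U_C)-\BR(M)(U_C).
\end{equation}
If $U_C$ is empty, then $C$ consists of unbounded cells, and both sides vanish.
Every other maximal chain is reached by repeatedly adding one vertex $p$ to $U_C$, which replaces the cells $\SW,\NW,\NE$ around $p$ by $\SW,\SE,\NE$.
Now $\None(M|_C)$ is the sum of the dimensions along $C$ minus the sum of the ranks of the maps between consecutive cells.
By \eqref{eq:corners}, the replacement changes it by $\TL(M)(p)-\BR(M)(p)$.
This proves \eqref{eq:slice}.

Every finite chain of points lies in a maximal chain of cells, and every maximal chain of cells contains a chain of points with one point in each cell.
Both statements now follow from \eqref{eq:slice} and Section \ref{sec:chains}.
\end{proof}

\subsection{Cancelling corners}

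\begin{lemma}\label{lem:bridge}
Let $M\in\repf(\R^2)$, let $q\in\BR(M)$ and $p\in\TL(M)$ satisfy $q\preceq p$, and let $\eta>0$.
There is $N\in\repf(\R^2)$ with $d_I(M,N)\leq\eta$ whose corners are those of $M$, with one copy of $q$ removed from $\BR$ and one copy of $p$ removed from $\TL$.
\end{lemma}
\begin{proof}
Let $a$ be the cell to the northwest of $q$, and $c$ the cell to the southeast of $p$.
After refining the grid, we may assume that the row of $a$ has height at most $\eta$ and that the column of $c$ has width at most $\eta$.
As elements of $\Z^2$, these cells satisfy $a_1<c_1$ and $a_2>c_2$, even if $p=q$.
Consider the spread
\[
H=\{(i,a_2):a_1<i\leq c_1\}\ \cup\ \{(c_1,j):c_2<j\leq a_2\},
\]
which runs right from $a+e_1$ and then down to $c+e_2$.
Its top-left corner is the vertex $q'$ immediately above $q$, and its bottom-right corner is the vertex $p'$ immediately to the right of $p$.

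Since $q\in\BR(M)$, there is a linear form $\varphi\colon M_a\to\kk$ that vanishes on $\y M_{a-e_2}$ but not on the kernel of $\x$.
Since $p\in\TL(M)$, there is $\psi\colon M_c\to\kk$ that vanishes on $\x M_{c-e_1}$ but not on the kernel of $\y$.
Let $N$ be obtained from $M\oplus\kk_H$ by replacing two structure maps with
\[
(\x,\varphi)\colon M_a\to M_{a+e_1}\oplus\kk,\qquad (\y,\psi)\colon M_c\to M_{c+e_2}\oplus\kk .
\]
We have $\varphi\y=0$ and $\psi\x=0$, and neither $a+e_1+e_2$ nor $c+e_1+e_2$ is in $H$.
Hence every composite of a horizontal and a vertical map, in either order, is the same in $N$ as in $M\oplus\kk_H$.
So $N$ is a representation, and the ranks of $\x\y$ have not changed.

The rank of each of the two modified maps has gone up by one.
The first occurs in \eqref{eq:corners} exactly for $\BR$ at $q$ and for $\TL$ at $q'$.
The second occurs exactly for $\TL$ at $p$ and for $\BR$ at $p'$.
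Thus the corners of $N$ are those of $M\oplus\kk_H$ with these four removed, as required.

Finally, $\kk_H$ is a subrepresentation of $N$ with quotient $M$, and $H$ is disjoint from its translate by $\eta\one$.
Lemma \ref{lem:smoothing}(3) gives $d_I(M,N)\leq\eta$.
\end{proof}

\begin{proposition}\label{prop:relax}
For every $M\in\repf(\R^2)$ and $\eta>0$, there is $N\in\repf(\R^2)$ with $d_I(M,N)\leq\eta$ and $\Ntwo(N)=\width(M)$.
\end{proposition}
\begin{proof}
Choose a maximum matching made of pairs $(q,p)\in\BR(M)\times\TL(M)$ with $q\preceq p$.
By Lemmas \ref{lem:hall} and \ref{lem:slice}(1), it leaves exactly $\width(M)$ top-left corners unmatched.
Cancel the matched pairs one at a time using Lemma \ref{lem:bridge}, with errors adding up to at most $\eta$.
This is possible because each cancellation leaves all other corners in place.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:EY} and \ref{thm:corners}}

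\begin{proof}[Proof of Theorem \ref{thm:EY}]
Let $\alpha$ and $\beta$ be the first and second infimum in the statement.
Theorem \ref{thm:filtration} gives $\beta\leq\alpha$.

Suppose that $N$ has a spread filtration of length less than $k$ and is $\eps$-interleaved with $M$.
By Lemma \ref{lem:smoothing}(2) and Section \ref{sec:chains}, we have $\width(S_\eps M)\leq\width(N)<k$.
Hence $\lambda_k(M)\leq\beta$.

Suppose that $\width(S_\eps M)<k$, and let $\eta>0$.
Proposition \ref{prop:relax}, applied to $S_\eps M$, and Lemma \ref{lem:smoothing}(1) give $N$ with $\Ntwo(N)<k$ and $d_I(M,N)\leq\eps+\eta$.
Hence $\alpha\leq\lambda_k(M)$.
The last claim holds because the distance to a fixed class is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corners}]
By Lemma \ref{lem:hall}, the bijection $\sigma$ exists if and only if
\begin{equation}\label{eq:dominance}
\mu_{S_\eps M}(U)\leq P(U)-Q(U)\qquad\text{for every northwest set }U.
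\end{equation}
If $N$ has corners $P$ and $Q$ and is $\eps$-interleaved with $M$, then \eqref{eq:dominance} holds by Lemmas \ref{lem:smoothing}(2) and \ref{lem:slice}(2).

Conversely, assume \eqref{eq:dominance} and let $\eta>0$.
Let $M'$ be a translate of $S_{\eps+\eta}M$ by a vector of sup-norm at most $\eta$, chosen so that no corner of $M'$ is on a horizontal or vertical line through a point of $P\cup Q$.
Then $d_I(M,M')\leq\eps+2\eta$.
The morphism between shifts of $M$ whose image is $M'$ factors through $S_\eps M$, so $M'$ is a subquotient of $S_\eps M$.
Hence \eqref{eq:dominance} holds for $M'$ in place of $S_\eps M$, and there is a bijection $\sigma\colon P+\BR(M')\to\TL(M')+Q$ with $a\preceq\sigma(a)$ for all $a$.

Consider a pair $(a,b)$, with $b=\sigma(a)$, such that $a\in P$ or $b\in Q$.
Then $a_1<b_1$ and $a_2>b_2$.
For small $0<\theta\leq\eta$, the spread
\[
\big([a_1,b_1)\times[b_2,a_2)\big)\setminus\big([a_1,b_1-\theta)\times[b_2,a_2-\theta)\big)
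\]
has top-left corner $a$ and bottom-right corner $b$, and is disjoint from its translate by $\eta\one$.
Add to $M'$ one such spread representation for each of these pairs, as direct summands.
This moves $M'$ by at most $\eta$.
Now go through all pairs $(a,b)$ of $\sigma$, and apply Lemma \ref{lem:bridge} as follows, with total error at most $\eta$.
\begin{itemize}
\item If $a\in\BR(M')$ and $b\in\TL(M')$, cancel $a$ against $b$.
\item If $a\in\BR(M')$ and $b\in Q$, cancel $a$ against the new top-left corner at $a$.
\item If $a\in P$ and $b\in\TL(M')$, cancel $b$ against the new bottom-right corner at $b$.
\end{itemize}
The result has corners $P$ and $Q$, and is within $\eps+4\eta$ of $M$.
\end{proof}

\section{The barcode}\label{sec:barcode}

\subsection{Spreads as threads}
Let $L_s=\{(s+t,t):t\in\R\}$.
The \emph{shadow} of a subset of the plane is the set of $s$ such that $L_s$ meets it.
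The shadow of a bounded cell $[x,x')\times[y,y')$ is the open interval $(x-y',x'-y)$.
The shadow of a spread is connected, since a spread contains the segment between any two of its comparable points.

Fix a grid.
The values $x-y$, for $(x,y)$ a vertex, cut $\R$ into \emph{strata} $\Sigma_0<\dots<\Sigma_{2m}$, which are open intervals for even indices and points for odd indices.
Let $C_i$ be the chain of bounded cells that meet $L_s$, for $s\in\Sigma_i$.
Then $C_0=C_{2m}=\emptyset$, and $C_j\subseteq C_{j\pm1}$ for $j$ odd.

\begin{lemma}\label{lem:diagonal}
Two objects of $\repf(\R^2)$ with the same barcode on every diagonal line have the same corners, and hence the same count and width.
\end{lemma}
\begin{proof}
Let $p$ be a vertex of a common grid, with $\Sigma_j=\{p_1-p_2\}$.
A line $L_s$ with $s\in\Sigma_{j+1}$ passes consecutively through the cells $\SW,\SE,\NE$ around $p$.
So $\TL(M)(p)$ is the multiplicity of the bar $L_s\cap\SE$ in $M|_{L_s}$.
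For $\BR$, use $\Sigma_{j-1}$.
The claim about width follows from Lemma \ref{lem:slice}(1).
\end{proof}

\begin{definition}
A \emph{thread} is a sequence $(J_0,\dots,J_{2m})$ of possibly empty intervals $J_i\subseteq C_i$ such that $J_{j\pm1}\cap C_j=J_j$ for all odd $j$, and such that the indices with $J_i\neq\emptyset$ form a non-empty interval.
A \emph{partial thread} is a sequence $(J_0,\dots,J_i)$ with $J_i\neq\emptyset$ that satisfies the same conditions up to index $i$.
\end{definition}

\begin{lemma}\label{lem:threads}
The map $I\mapsto(I\cap C_i)_i$ is a bijection from the spreads that are unions of bounded cells to the threads.
\end{lemma}
\begin{proof}
A spread gives a thread because it is convex and has connected shadow, and the map is clearly injective.
Given a thread, let $I$ be the union of its cells.
The indices $i$ for which a given cell is in $C_i$ are consecutive, so the condition $J_{j\pm1}\cap C_j=J_j$ implies $I\cap C_i=J_i$ for all $i$.
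Consecutive non-empty $J_i$ are chains with a common cell, so $I$ is connected.

It remains to prove convexity.
The shadow of $I$ is a bounded open interval, on which we write $I\cap L_s=\{(s+t,t):b(s)\leq t<d(s)\}$.
On each stratum, $b$ has the form $\max(x-s,y)$ and $d$ has the form $\min(x'-s,y')$.
As $s$ approaches $\Sigma_j$, for $j$ odd, the intersection of $L_s$ with a cell of $C_{j\pm1}\setminus C_j$ shrinks to a point.
Hence $b$ and $d$ are continuous, with slopes $0$ and $-1$, and $d-b$ tends to zero at both ends of the shadow.
Extend them continuously to $\R$ by constants.
By the condition on slopes, $\{(s+t,t):t\geq b(s)\}$ and $\{(s+t,t):t\geq d(s)\}$ are upsets.
Their difference is $I$, which is therefore convex.
\end{proof}

\subsection{Multiplicity spaces}
For a finite dimensional representation $A$ of a finite chain $C$ and a non-empty interval $J\subseteq C$, let
\[
V_J(A)=\Hom(\kk_J,A)\,/\,\{f: gf=0\text{ for all }g\colon A\to\kk_J\}.
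\]
This is an additive functor of $A$.
For an interval $K$, the space $V_J(\kk_K)$ is $\kk$ if $K=J$ and zero otherwise.
So $\dim V_J(A)$ is the multiplicity of the bar $J$.

\begin{lemma}\label{lem:filtration}
Let $C'\subseteq C$, and let $J'\subseteq C'$ be a non-empty interval.
Order the intervals $J\subseteq C$ with $J\cap C'=J'$ lexicographically by $(\min J,\max J)$.
Then $V_{J'}(A|_{C'})$ has an increasing filtration $(F_J)$ indexed by these intervals, with isomorphisms $F_J/F_{<J}\cong V_J(A)$, all natural in $A$.
Given a decomposition of $A$ into bars, $F_J$ is spanned by the classes of the bars $K$ with $K\cap C'=J'$ and $K\leq J$.
\end{lemma}
\begin{proof}
Restriction gives natural maps $r_J\colon\Hom(\kk_J,A)\to V_{J'}(A|_{C'})$.
Let $F_J$ be the sum of the images of the $r_{J''}$ with $J''\leq J$.
We must show that these subspaces have the stated description, and that the surjection $\Hom(\kk_J,A)\to F_J/F_{<J}$ has the same kernel as the surjection onto $V_J(A)$.
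By additivity we may take $A=\kk_K$.
If $K\cap C'\neq J'$, then $V_{J'}(A|_{C'})$ and $V_J(A)$ are zero.
Otherwise $V_{J'}(A|_{C'})=\kk$, and $r_K$ is onto.
A non-zero morphism $\kk_J\to\kk_K$ forces $\min K\leq\min J$ and $\max K\leq\max J$, and hence $K\leq J$.
So $F_J\neq0$ exactly when $K\leq J$, and $F_J/F_{<J}\neq0$ exactly when $J=K$.
\end{proof}

\begin{construction}\label{con:barcode}
Let $M$ be defined on the grid, and write $V_{i,J}=V_J(M|_{C_i})$.
By induction on $i$, we totally order the partial threads $\tau=(J_0,\dots,J_i)$ with $J_i=J$, and define a filtration of $V_{i,J}$ indexed by them.
We denote its graded pieces by $W_\tau(M)$.
\begin{itemize}
\item If $i$ is even and $J\cap C_{i-1}=\emptyset$, there is only one such partial thread, and the filtration has one step.
\item If $i$ is even and $J'=J\cap C_{i-1}\neq\emptyset$, these partial threads correspond to those ending at $J'\subseteq C_{i-1}$.
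By Lemma \ref{lem:filtration}, $V_{i,J}$ is a subquotient of $V_{i-1,J'}$, and we give it the induced filtration.
\item If $i$ is odd, Lemma \ref{lem:filtration} filters $V_{i,J}$ with graded pieces $V_{i-1,K}$, for $K\cap C_i=J$.
We refine this filtration using the filtrations already defined on these pieces.
\end{itemize}
For a spread $I$ that is a union of bounded cells, let $W_I(M)=W_\tau(M)$, where $\tau$ is the thread of $I$ up to its last non-empty term. Define
\[
\B(M)=\bigoplus_I W_I(M)\otimes\kk_I .
\]
\end{construction}

Each step is natural and additive in $M$.
The result does not change when the grid is refined.
Indeed, a decomposition of $M|_{C_i}$ into bars pulls back to every new stratum contained in $\Sigma_i$, with the same multiplicity spaces and the same order on bars.
By the last statement of Lemma \ref{lem:filtration}, the filtrations at old point strata only acquire trivial steps.
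At a new point stratum, each filtration has a single non-zero step, and the identifications are identities.
Since any morphism is defined on a common grid, $\B$ is an additive functor on $\repf(\R^2)$.

\begin{lemma}\label{lem:same}
$\B(M)$ and $M$ have the same barcode on every diagonal line.
\end{lemma}
\begin{proof}
Let $\tau=(J_0,\dots,J_i)$ be a partial thread.
If $i$ is even, then either $J_i\cap C_{i+1}=\emptyset$, in which case $W_\tau=W_I$ for the unique thread $I$ extending $\tau$, or $\tau$ has a unique extension $\tau'$ by one term, and $W_{\tau'}=W_\tau$.
If $i$ is odd, then $V_{i,J_i}$ carries two filtrations: the one just constructed, and the one that Lemma \ref{lem:filtration} gives for $C_i\subseteq C_{i+1}$.
By the Zassenhaus lemma, the dimensions of the doubly graded pieces do not depend on the order in which the two filtrations are used.
Hence $\dim W_\tau=\sum_{\tau'}\dim W_{\tau'}$, the sum being over the extensions of $\tau$ by one term.

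By downward induction on $i$, the dimension of $W_\tau$ is the sum of the $\dim W_I$ over the threads extending $\tau$.
Summing over the $\tau$ that end at $J\subseteq C_i$ gives $\dim V_{i,J}=\sum_{I\cap C_i=J}\dim W_I$, as required.
\end{proof}

\subsection{Continuity}
For a convex set $I$, let $I^\eps=\{p:p\pm\eps\one\in I\}$.
This set is convex, and $S_\eps\kk_I=\kk_{I^\eps}$.

\begin{lemma}\label{lem:sandwich}
If $E$ and $F$ are convex and $E^\eps\subseteq F\subseteq E$, then $\kk_E$ and $\kk_F$ are $2\eps$-interleaved.
\end{lemma}
\begin{proof}
Write $u=\eps\one$, and use the maps $\kk_E\to\kk_F[2\eps]$ and $\kk_F\to\kk_E[2\eps]$ that are the identity wherever source and target are both non-zero.
For naturality, let $p\leq q$.
If $p\in E$ and $q+2u\in F$, then $q\in E$ and $p+u\in E^\eps\subseteq F$, so $p+2u\in F$.
If $p\in F$ and $q+2u\in E$, then $p+2u\in E$ and $q+u\in E^\eps\subseteq F$, so $q\in F$.
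So both maps are morphisms.
If $p$ and $p+4u$ lie in one of the two sets, then $p+2u$ lies in both, so the composites are the structure morphisms.
\end{proof}

We measure the distance between bars $[b,d)$ and $[b',d')$ on $L_s$ by $\max(|b-b'|,|d-d'|)$.

\begin{proposition}\label{prop:local}
Let $M,N\in\repf(\R^2)$ be $\eps$-interleaved, and let $\delta\geq0$.
Suppose that, on every diagonal line, any two bars of $M$ of half-length greater than $\delta$ are at distance greater than $2\eps$.
Then $d_I(\B(M),\B(N))\leq2\delta+7\eps$.
\end{proposition}
\begin{proof}
For a spread $I$, write $I(s)=I\cap L_s$, and let $h_I(s)$ be its half-length, a continuous function of $s$.
For $\rho\geq0$, the connected components of $I^\rho$ lie over those of $\{h_I>\rho\}$.
Set $\rho=\delta+\eps$, and on each line fix a matching given by algebraic stability.

Let $J\in\Bars(N)$ and $h_J(s)>\rho$.
Then $J(s)$ is matched to $I(s)$ for some $I\in\Bars(M)$.
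Any bar within $\eps$ of $J(s)$ has half-length greater than $\delta$, so by hypothesis $I$ is the only member of $\Bars(M)$ with $I(s)$ within $\eps$ of $J(s)$.
The resulting finite partition of $\{h_J>\rho\}$ is into relatively closed sets, so $I$ is constant on each component.
Thus each component $E$ of each $J^\rho$ has a \emph{label} $I\in\Bars(M)$.
Since matchings are injective, distinct components with the same label have disjoint shadows.

Let $F$ be a component of $I^{\rho+\eps}$.
For $s$ in its shadow, $I(s)$ is matched to some $J(s)$ with $h_J(s)>\rho$, and $F(s)\subseteq J^\rho(s)$.
So the connected shadow of $F$ is covered by the disjoint open shadows of the components labeled $I$, and $F$ lies in exactly one of these components.
For $E$ with label $I$, let $F_E$ be the union of the components of $I^{\rho+\eps}$ that lie in $E$.
This set is convex.
For $s$ in the shadow of $E$ we have $E^{2\eps}(s)\subseteq I^{\rho+\eps}(s)$, so $E^{2\eps}\subseteq F_E\subseteq E$.
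By Lemma \ref{lem:sandwich}, the representations
\[
S_\rho\B(N)\cong\bigoplus_E\kk_E\qquad\text{and}\qquad S_{\rho+\eps}\B(M)\cong\bigoplus_E\kk_{F_E}
\]
are $4\eps$-interleaved.
Lemma \ref{lem:smoothing}(1) gives the bound $\rho+4\eps+(\rho+\eps)=2\delta+7\eps$.
\end{proof}

\begin{lemma}\label{lem:dense}
Separated representations are dense in $\repf(\R^2)$.
\end{lemma}
\begin{proof}
Take a finite presentation of $M$, and $\eta>0$.
Decrease the coordinates of the generators and increase those of the relations, each by less than $\eta$, so that all coordinates become linearly independent over $\mathbb Q$.
The same matrix presents a representation $M'$ that is $\eta$-interleaved with $M$.
A generator of grade $g$ enters $L_s$ at $t=\max(g_1-s,g_2)$.
Two generators can enter together only at a point of the form $(g_1,g'_2)$, with $s=g_1-g'_2$, and likewise for relations.
By independence, these two kinds of coincidence never occur for the same $s$.
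So $M'$ has no repeated finite bar on any diagonal line.

The support of $M'$ may be unbounded.
Let $M''\in\repf(\R^2)$ be the quotient of $M'$ obtained by setting it to zero outside $(-\infty,T)^2$.
For large $T$, the interleaving descends to one between $M$ and $M''$.
A repeated bar of $M''$ would start at one of the finitely many points $(g_1,g'_2)$ and reach the boundary of $(-\infty,T)^2$.
For large $T$ this is impossible, since a sufficiently long diagonal structure map out of such a point factors through a zero space of $M$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:barcode} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:barcode}]
Statement (1) follows from Lemmas \ref{lem:same} and \ref{lem:diagonal}, since each spread has count one.

If $M$ is separated and $j$ is odd, each bar of $M|_{C_j}$ is the restriction of exactly one bar of $M|_{C_{j-1}}$ and of exactly one bar of $M|_{C_{j+1}}$.
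So there is only one way to arrange the bars into threads, which proves the uniqueness in (3).
Spread representations are separated, so $\B(\kk_I)\cong\kk_I$, and (2) follows by additivity.

Density is Lemma \ref{lem:dense}.
Let $M$ be separated and $\delta>0$.
For two members $I,I'$ of $\Bars(M)$, the distance between $I(s)$ and $I'(s)$ is positive and continuous on the compact set $\{h_I\geq\delta\}\cap\{h_{I'}\geq\delta\}$.
So Proposition \ref{prop:local} applies for all small $\eps$.
As $\delta$ is arbitrary, $\B$ is continuous at $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:squares}]
Smoothing commutes with restriction to diagonal lines.
By Lemma \ref{lem:diagonal}, $S_\eps M$ has the same width as $S_\eps\B(M)\cong\bigoplus_{I\in\Bars(M)}\kk_{I^\eps}$.
The sets $I^\eps$ are convex, so the number of bars of this sum along a chain is the number of $I^\eps$ that the chain meets.
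Finally, $p\in I^\eps$ exactly when $I$ contains the square $[p-\eps\one,p+\eps\one]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
View $M$ as a representation of $\R^2$ that is constant on unit squares.
Choose interior points of the squares $p$ and $q$ whose difference has positive coordinates, and rescale the first axis so that they lie on one diagonal line.
The bars of the rescaled representation are unions of cells, so they form a multiset $\mathcal I$ of spreads of $\Z^2$.
By Theorem \ref{thm:barcode}(1), $M$ and $\bigoplus_{I\in\mathcal I}\kk_I$ have the same rank between any two cells that meet a common diagonal line.
This applies to $p$ and $q$, and to any two cells that differ by $0$, $e_1$, $e_2$, or $e_1+e_2$.
The latter ranks determine the dimension vectors of the kernels and cokernels of $\x$, $\y$, and $\x\y$, so $\mathcal I$ is a filling.

For optimality, a filling $\mathcal I$ that attains the minimum gives a module $\bigoplus_{I\in\mathcal I}\kk_I$ that attains the bound, and whose boundary has the same dimension vector as $\partial M$.
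\end{proof}

\section{Persistence of the count}\label{sec:pers}

We recall the signed barcode \cite{BOO}.
The rank invariant of $M\in\repf(\R^n)$ is, in a unique way, a finite integer combination of the rank invariants of representations $\kk_R$, with $R=\prod_i[a_i,b_i)$ a non-empty bounded box.
The coefficients $c_R$ form the signed barcode, and $\sum_Rc_R=\Ntwo(M)$ when $n=2$ \cite[Theorem~A]{BOST}.

\begin{proof}[Proof of Theorem \ref{thm:pers}]
By algebraic stability, half the length of the $k$th longest bar is $1$-Lipschitz for the interleaving distance.
The restrictions of $M$ to the lines indexed by $s$ and $s'$ are $\|s-s'\|_\infty$-interleaved, so $h_k^M$ is continuous.
If $M$ and $N$ are $\eps$-interleaved, then $|h^M_k-h^N_k|\leq\eps$ for all $k$.
The inclusions $\{h_k^M>\delta+\eps\}\subseteq\{h^N_k>\delta\}$, and those with $M$ and $N$ exchanged, give an $\eps$-interleaving between $\Pers(M)$ and $\Pers(N)$; the maps with target at negative $\delta$ are zero.

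Fix $\delta\geq0$, and let $U_k=\{h_k^M>\delta\}$, a decreasing sequence of open sets.
For a box $R$, let $O_R\subseteq\R^{n-1}$ be the set of $s$ whose line meets $R^\delta$.
It is an open convex polytope if $R^\delta\neq\emptyset$, and is empty otherwise.
Multiplicities of bars on a line depend linearly on the rank invariant.
Counting the bars of half-length greater than $\delta$ in two ways gives an identity of indicator functions:
\[
\sum_k 1_{U_k}=\sum_R c_R\,1_{O_R}.
\]
In particular, the $U_k$ are semialgebraic and almost all empty.
So $\Pers(M)$ is pointwise finite dimensional, and algebraic stability gives the first claim.

The compactly supported Euler characteristic is linear in indicator functions of semialgebraic sets.
On open subsets of $\R^{n-1}$ it equals $(-1)^{n-1}\chi$, by Poincar\'e duality.
Therefore
\[
\sum_k\chi(U_k)=\sum_{R^\delta\neq\emptyset}c_R .
\]
The rank of $S_\delta M$ from $p$ to $q$ is the rank of $M$ from $p-\delta\one$ to $q+\delta\one$.
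So the signed barcode of $S_\delta M$ consists of the non-empty $R^\delta$, with coefficients $c_R$, which proves the second claim.
The last claim follows because open subsets of $\R$ have homology only in degree zero.
\end{proof}

\section{Computational examples}\label{sec:examples}

\subsection{Two squares}
Let $M$ be the direct sum of the spread representations on $[0,2)^2$ and $[3,5)^2$.
By Corollary \ref{cor:squares}, $\lambda_1(M)=\lambda_2(M)=1$.
Let $M'$ be the direct sum of those on $[0,2)\times[3,5)$ and $[3,5)\times[0,2)$.
No chain meets both of these squares, so $\lambda_2(M')=0$.
Indeed, Lemma \ref{lem:bridge} joins the corners $(2,3)$ and $(3,2)$ and produces a single spread arbitrarily close to $M'$.
Thus every continuous invariant that vanishes on spread representations vanishes on $M'$.
The invariant $\Pers$ still detects both squares: for $M$ and for $M'$, it has two bars $[0,1)$.

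\subsection{No barcode is continuous everywhere}\label{sec:discontinuity}
Consider the following representation of a $3\times3$ array of cells (compare \cite[Section~7.1]{BOST}), with maps pointing right and up:
\[
\begin{array}{ccc}\kk&\kk&0\\ \kk&\kk^2&\kk\\ 0&\kk&\kk\end{array}
\]
Call the central cell $c$, and its left, bottom, top, and right neighbors $l,b,t,r$.
The maps from $l$ and $b$ to $c$ are the inclusions of the first and second coordinate.
The maps from $c$ to $t$ and to $r$ are $(u,v)\mapsto u$ and $(u,v)\mapsto u+v$.
All maps between adjacent copies of $\kk$ are identities.
Let $M^\theta$ be this representation with $c=[0,1+\theta)\times[0,1)$ and outer rows and columns of thickness one, for $|\theta|$ small.

If $\theta>0$, the barcodes on the lines through $c$ are, as $s$ increases,
\[
\{lct,\,c\},\quad\{ct,\,c\},\quad\{ct,\,bc\},\quad\{c,\,bc\},\quad\{c,\,bcr\}.
\]
If $\theta<0$, they are
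\[
\{lct,\,c\},\quad\{lc,\,c\},\quad\{lcr,\,c\},\quad\{cr,\,c\},\quad\{bcr,\,c\}.
\]
All other lines carry at most one bar.
So $M^\theta$ is separated for $\theta\neq0$, and its bars are forced by Theorem \ref{thm:barcode}(1).
For $\theta>0$, they are the top-left and bottom-right $2\times2$ blocks.
For $\theta<0$, they are the whole support and the cell $c$.
As $\theta\to0$, the representations $M^\theta$ converge to $M^0$, while these two direct sums converge to non-isomorphic limits.

\subsection{Three parameters}\label{sec:three}
Suppose that $\kk$ has an element $z\neq0,1$.
The six unit cubes indexed by $\{0,1\}^3\setminus\{(0,0,0),(1,1,1)\}$ form a hexagon in the poset of cells.
Let $M$ be $\kk$ on each of them, with five of the six maps equal to $1$ and the last equal to $z$.
Every chain carries at most one bar, so the formula of Definition \ref{def:width} gives $\lambda_2(M)=0$.
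For $\eps<1/2$, the smoothing $S_\eps M$ agrees with $M$ at the centers of the cubes, so it has non-trivial monodromy around the hexagon.
It is therefore not a subquotient of a spread representation.
By Lemma \ref{lem:smoothing}(2), $M$ is at distance at least $1/2$ from zero and from every spread representation.

\section{Algorithmic computation}\label{sec:algorithm}

We count arithmetic operations in $\kk$, and arithmetic operations and comparisons on the coordinates of grades.

\begin{proposition}\label{prop:algorithm}
Let $M\in\repf(\R^2)$ be given by a presentation with $m$ generators and relations in total.
Given $k\geq1$ and $\eta>0$, the following can be computed with a number of operations polynomial in $m$:
\begin{enumerate}
\item the number $\lambda_k(M)$;
\item a representation $N$ with $\Ntwo(N)<k$ and $d_I(M,N)\leq\lambda_k(M)+\eta$;
\item the multiset $\Bars(M)$.
\end{enumerate}
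\end{proposition}
\begin{proof}
Let $X$ and $Y$ be the sets of first and second coordinates of the grades.
Then $S_\eps M$ is defined on the grid $(X\pm\eps)\times(Y\pm\eps)$, which has $O(m^2)$ cells, each carrying a space of dimension at most $m$.
Its corners are found from \eqref{eq:corners} by Gaussian elimination, and its width by one maximum bipartite matching (Lemmas \ref{lem:hall} and \ref{lem:slice}).

Call $\eps$ critical if it is half the distance between two elements of $X$ or two elements of $Y$; this includes $0$.
Between consecutive critical values, and beyond the last one, the order of the grid lines of $S_\eps M$ does not change, and so neither does the underlying bigraded module.
Hence $\lambda_k(M)$ is critical, and testing one value of $\eps$ in each of these $O(m^2)$ intervals proves (1).

For (2), apply the proof of Proposition \ref{prop:relax} to $S_\eps M$, with $\eps=\lambda_k(M)+\eta/2$ and error $\eta/2$.
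There are polynomially many cancellations.
Each adds at most two grid lines and raises dimensions by at most one.

For (3), decompose $M|_{C_i}$ into bars for each of the $O(m^2)$ strata.
This gives bases of the spaces $V_{i,J}$ and the filtrations of Lemma \ref{lem:filtration}.
For each $i$, these spaces have total dimension at most $m$, so at most $m$ partial threads have $W_\tau(M)\neq0$.
Storing only those, each step of Construction \ref{con:barcode} takes polynomially many sums, intersections, and preimages of subspaces.
\end{proof}

\end{document}
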